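\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\GF}{GF}

\begin{document}
\title[Grassmann and twisted Grassmann graphs]
{A characterization of the Grassmann and twisted Grassmann graphs
of large diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that there is an absolute constant $e_0$ such that, for
$e\geq e_0$ and $n\geq 2e$, a distance-regular graph with the
intersection array of the Grassmann graph $J_q(n,e)$ is either
$J_q(n,e)$ or a twisted Grassmann graph. Consequently, Munemasa's
Godsil--McKay switching produces the only distance-regular cospectral
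mates of Grassmann graphs of large diameter.
\end{abstract}
\maketitle

\section{Introduction}
For every $e\geq2$, the intersection array of the Grassmann graph
$J_q(2e+1,e)$ is shared by a second distance-regular graph, the twisted
Grassmann graph of Van Dam and Koolen \cite{vDK}. General references on
distance-regular graphs, and on the problem of classifying the
$Q$-polynomial ones of large diameter, are \cite{BI,BCN,DKT}.

Let $V$ be a vector space of dimension $n\geq2e$ over $\GF(q)$, and join
two subspaces $W_1,W_2$ when
\[
\dim W_1+\dim W_2-2\dim (W_1\cap W_2)=2.
\]
On the set $\qbinom{V}{e}$ of $e$-dimensional subspaces, this rule
defines $J_q(n,e)$. If $n=2e+1$ and $H$ is a hyperplane of $V$, the same
rule defines the twisted Grassmann graph $\tilde J_q(2e+1,e)$ on
\[
\Bigl\{W\in\qbinom{V}{e+1}\Bigm| W\not\subset H\Bigr\}\cup\qbinom{H}{e-1}.
\]

Munemasa \cite{Mu} proved that a Godsil--McKay switching \cite{GM},
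defined by a polarity of $H$, turns $J_q(2e+1,e)$ into
$\tilde J_q(2e+1,e)$. This raises the question of which other
distance-regular graphs can be reached from Grassmann graphs by
operations preserving the spectrum. Such a graph has the intersection
array of the graph one starts from. Metsch \cite{M} showed that
$J_q(n,e)$, $e\geq3$, is determined by its array unless
$n\in\{2e,2e+1\}$, or $n=2e+2$ and $q\leq3$, or $n=2e+3$ and $q=2$.
Gavrilyuk and Koolen \cite{GK} proved uniqueness for $n=2e$ and
$e\geq9$, and Koolen, Lv and Gavrilyuk \cite{KLG} did so for $n=2e+3$.
These results leave open, in every diameter, the case $n=2e+1$ for all
$q$ and the case $n=2e+2$ for $q\leq 3$. (A treatment of $J_2(2e+2,e)$
is announced in \cite{GK}.) For some other classical arrays, new graphs
of unbounded diameter have recently been found \cite{QXGK}.

In this paper, we settle all these cases for $e\geq e_0$, where $e_0$
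depends neither on $q$ nor on $n$: the Grassmann and twisted Grassmann
graphs are the only examples (Theorem~\ref{thm:main}). We adjoin to the
graph the centers of its large cliques, and repeat this process. The
enlarged graph turns out to be the covering graph of a projective
geometry, in which the original vertices occupy at most two levels.
The proof uses an ultraproduct and does not give a value for $e_0$.

Several ingredients come from earlier work. Lemma~\ref{lem:form}
expresses the commutativity of the Norton product \cite{CGS}, and is a
variant of a formula of Terwilliger \cite{T2}. Cliques are found by the
Bose--Laskar argument, as in \cite{M}, and representing a large clique
by a new vertex is an idea of Hoffman \cite{H}. The passage from a graph
to a lattice in Lemma~\ref{lem:lattice} follows a pattern familiar from
the theory of modular graphs \cite{CCHO}. As in \cite{GK}, Grassmann
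graphs are recognized by the theorem of Numata, Cohen and Cooperstein.

\section{A trilinear form}\label{sec:2}

Let $\Gamma$ be a distance-regular graph with the intersection array of
$J_q(n,e)$, where $e\geq3$, and let $\partial$ be its distance. Put
$[i]=(q^i-1)/(q-1)$ and $L=q([e]+[n-e])$. The valency, intersection
numbers and eigenvalues are \cite[\S9.3]{BCN}
\begin{gather*}
k=q[e][n-e],\qquad c_i=[i]^2,\qquad a_i=[i](L-(q+1)[i]),\\
\theta_j=q^{j+1}[e-j][n-e-j]-[j].
\end{gather*}
The corresponding ordering $E_0,\dots,E_e$ of the primitive idempotents
is $Q$-polynomial. The matrix $K=(q^{-\partial(x,y)})$ equals
$\kappa_0E_0+\kappa_1E_1$ with $\kappa_0,\kappa_1>0$. Indeed, this
depends only on the array, and it holds in $J_q(n,e)$, where
$q^eK_{xy}=|x\cap y|$. Thus $\ip xy=q^{-\partial(x,y)}$ defines a
positive semidefinite form on the formal linear combinations of
vertices. If $\partial(x,z)=3$, then the balanced set condition
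\cite[Theorem~3.3]{T1} says that
\begin{equation}\label{bal}
\sum_{u\in\Gamma(x)\cap\Gamma_2(z)}u
-\sum_{u\in\Gamma_2(x)\cap\Gamma(z)}u-q[3](x-z)
\end{equation}
is annihilated by $E_1$. It is also annihilated by $E_0$, so it is
orthogonal to every vector.

Given vertices $x,y$ and $u\in\Gamma(x)$, let $f_y(u)=q+1$, $1$ or $0$
according as $\partial(u,y)-\partial(x,y)=-1$, $0$ or $1$.

\begin{lem}\label{lem:form}
Let $\eta=q(q+1)/(q-1)$. The function $\Phi$ defined by
\[
L\Phi(x,y,z)=\ip xy\ip xz
\Bigl(L-\eta+(q-1)\sum_{u\in\Gamma(x)}f_y(u)f_z(u)\Bigr)-\eta\ip yz
\]
is symmetric in $x,y,z$.
\end{lem}
\begin{proof}
By the $Q$-polynomial property, the function $F(u)=\ip uy\ip uz$ lies in
the image of $E_0+E_1+E_2$. Hence $(A_1-\theta_2I)F$, where $A_1$ is the
adjacency matrix, is a combination of $KF$ and $E_0F$ with constant
coefficients. Now $(KF)(x)$ is symmetric in $x,y,z$, and the value of
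$E_0F$ is an affine function of $\ip yz$. So
\[
\sum_{u\in\Gamma(x)}F(u)-\theta_2\ip xy\ip xz
\]
becomes symmetric after adding a constant multiple of $\ip yz$. We have
$q\ip uy=\ip xy(1+(q-1)f_y(u))$ and $\sum_uf_y(u)=[\partial(x,y)]L$.
Therefore
\begin{align*}
q^2\sum_{u\in\Gamma(x)}F(u)
&=\ip xy\ip xz\Bigl(k-2L+(q-1)^2\sum_uf_y(u)f_z(u)\Bigr)\\
&\quad+L(\ip xy+\ip xz).
\end{align*}
Since $k-2L-q^2\theta_2=(q-1)(L-\eta)$, the expression in the lemma is
symmetric if its last $\eta$ is replaced by a suitable constant $\eta'$.
For adjacent $x,y$, its values at $(x,y,y)$ and $(y,y,x)$ are then
$(L-2\eta)/q+\eta-\eta'$ and $(L-\eta-\eta')/q$. Thus $\eta'=\eta$.
\end{proof}

We extend $\Phi$ to a symmetric trilinear form.

From now on, $\Gamma$ denotes a nonprincipal ultraproduct of a sequence
of such graphs with $e\to\infty$ and $1\leq n-2e\leq3$. The prime power
$q$ may vary along the sequence. Thus $q,n,e$ are hyperintegers and $e$
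is infinite. A set or function is \emph{internal} if it is an
ultraproduct of sets or functions. Results about finite objects apply to
their ultraproducts by transfer (see \cite{G}). All our cardinalities,
sums and averages are taken over internal sets, and the word
\emph{finite} keeps its ordinary meaning.

A number is \emph{moderate} if its absolute value is at most $(eq)^s$
for some finite $s$, and \emph{negligible} if its absolute value is at
most $(eq)^{-s}$ for all finite $s$. A positive number is \emph{large}
if it is not moderate. We write $a\approx b$ if $a-b$ is negligible, and
$a\lesssim b$ if $a\leq b$ or $a\approx b$. The moderate numbers modulo
$\approx$ form an ordered field. An internal family indexed by an
ultraproduct of finite sets attains its maximum. So an average of
negligible numbers is negligible, and so is a sum of moderately many of
them. Finally, $M_j=L^{2^{-j-1}}$ is large for every finite $j$.

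\section{Centers of cliques}

Put $\rho=\sqrt q$. For vectors $X,Y$ with $\ip XY>0$, let $d(X,Y)$ be
the integer nearest to $-\log_\rho\ip XY$, so that $d=2\partial$ on
vertices. A \emph{clique} is an internal set $\cK$ in which any two
distinct members have $d=2$. Its \emph{center} is
\[
\frac{\rho}{|\cK|}\sum_{X\in\cK}X.
\]
Let $\Omega_0$ be the vertex set of $\Gamma$. For finite $j$, construct
an internal set $\Omega_{j+1}$ by adjoining to $\Omega_j$, one at a
time, the centers of all cliques $\cK\subset\Omega_j$ with
$|\cK|\geq M_j$. A center is skipped if it has $d=0$ with a vector
already present.

Fix a vertex $o$. Let $\Omega$ be the set of all
$X\in\bigcup_j\Omega_j$ for which $d(o,X)$ is finite. We call its
members \emph{nodes}, and reserve the word \emph{vertex} for members of
$\Omega_0$. By induction, a member of $\Omega_j$ is a nonnegative
combination of vertices at finite mutual distances, with coefficient sum
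between $1$ and $\rho^j$. Hence $d$ is finite and $\Phi$ is moderate on
nodes.

\begin{lem}\label{lem:center}
Let $X,U$ be nodes.
\begin{enumerate}
\item[(i)] We have $\ip XU\approx\rho^{-d(X,U)}$ and $d(X,U)\geq0$, with
equality exactly when $X=U$. Also $d(X,U)\equiv d(o,X)+d(o,U)\pmod2$.
\item[(ii)] Let $\cK\subset\Omega_j$ be a clique of nodes with
$|\cK|\geq M_j$, and let $Z\in\Omega_{j+1}$ be the node having $d=0$
with its center. Then $d(Y,Z)=1$ for all $Y\in\cK$, and
$d(Y,U)=d(Z,U)+1$ for all but moderately many $Y\in\cK$.
\item[(iii)] Let $l\in\{1,2\}$. An internal set of nodes at distance $l$
from $X$, at distance $d(X,U)+l-2$ from $U$, and at distance $2l$ from
each other, has moderate size.
\end{enumerate}
\end{lem}
\begin{proof}
Consider an internal family of vectors of norm at most $2$ with
negligible mutual inner products. Suppose that each has inner product at
least $\beta$ with a vector of norm $\approx1$, where $\beta>0$ is not
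negligible. Applying the Cauchy--Schwarz inequality to the sum of a
moderate number $m$ of them gives $m^2\beta^2\lesssim4m$. So such a
family has moderate size.

Assume (i) for the nodes in $\Omega_j$; it is clear for $j=0$. Let $Z$
be the center of a clique $\cK$ as in (ii). Then $\ip ZZ\approx1$, and
$\ip YZ\approx\rho^{-1}$ for $Y\in\cK$. Let $U$ be any vector of norm
$\approx1$ such that $d(Y,U)$ is finite and
$\ip YU\approx\rho^{-d(Y,U)}$ for all $Y\in\cK$. The internal function
$d(\cdot,U)$ takes finitely many values on $\cK$. If two values were each
taken a large number of times, the differences $Y-Y'$ of disjoint pairs
with these values would contradict the first paragraph. So the function
is constant outside a set of moderate size. Averaging shows that this
constant is $d(Z,U)+1$, and that $\ip ZU\approx\rho^{-d(Z,U)}$.

Apply this first to $U\in\Omega_j$, and then to the center $U$ of
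another clique. In particular, two of these vectors with $d=0$ differ by
a vector of negligible norm, so they have the same distances to all
nodes. This proves (i) for $\Omega_{j+1}$, hence for all nodes, and then
(ii) follows. For (iii), apply the first paragraph to the vectors
$Y-\rho^{-l}X$, where $Y$ runs through the given set.
\end{proof}

Two nodes are \emph{neighbors} if they have $d=1$. Let $N(Y)$ be the set
of vertices which are neighbors of $Y$. Define
\begin{align*}
C(X,U)&=\{Y\in\Omega\mid d(X,Y)=1,\ d(Y,U)=d(X,U)-1\},\\
\omega(X)&=\Phi(X,X,X),\\
w(X,Y)&=\max\Bigl\{0,\frac{q\Phi(X,Y,Y)-\omega(X)}{q-1}\Bigr\}
\quad\text{if }d(X,Y)=1,
\end{align*}
and $w(X,Y)=0$ otherwise. We write $C_i(X,U)=C(X,U)\cap\Omega_i$ and
$w(X,\cS)=\sum_{Y\in\cS}w(X,Y)$.

\begin{lem}\label{lem:main}
Let $Y\in\Omega_j$ be a node. Then $\omega(Y)$ is positive and not
negligible. For all nodes $U,U'$ and all finite $i>j$, the set
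$C_i(Y,U)$ has moderate size,
\begin{equation}\label{tri}
d(U,U')\leq d(U,Y)+d(Y,U'),
\end{equation}
and
\begin{equation}\label{phi}
\frac{\Phi(Y,U,U')}{\ip YU\ip Y{U'}}\approx
\omega(Y)+(q-1)w\bigl(Y,C_i(Y,U)\cap C_i(Y,U')\bigr).
\end{equation}
If $Y$ is a vertex, then $\omega(Y)\approx1$, and
$w(Y,Z)\approx|N(Z)|/L$ for every neighbor $Z$ of $Y$.
\end{lem}
\begin{proof}
We use induction on $j$, and may assume $Y\notin\Omega_{j-1}$ if $j>0$.
Put
\[
A(U)=\{Y'\in\Omega_j\mid d(Y,Y')=2,\ d(Y',U)=d(Y,U)\}.
\]

\emph{Step 1.} We construct a number $\omega>0$ which is not negligible,
and for each node $U$ an internal measure $\pi_U$ supported on $A(U)$,
with two properties. First, sets of fewer than $M_j$ elements have
negligible measure. Second, for all nodes $U',U''$,
\begin{equation}\label{H}
\frac{\Phi(Y,U',U'')}{\ip Y{U'}\ip Y{U''}}\gtrsim
\omega+(q-1)\pi_U(A(U')\cap A(U'')),
\end{equation}
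with $\approx$ in place of $\gtrsim$ if $U''=U$.

Let $j=0$. We take $\omega=1$ and give each element of $A(U)$ measure
$1/L$. It suffices to show that $|A(U')|/L$ is moderate and
\begin{equation}\label{base}
\frac{\Phi(Y,U',U'')}{\ip Y{U'}\ip Y{U''}}\approx
1+(q-1)\frac{|A(U')\cap A(U'')|}{L}.
\end{equation}
For vertices $U',U''$ this follows from the definition of $\Phi$, since
$c_s$ and $a_s/L$ are moderate for finite $s$. Suppose that $U'$ is the
center of a large clique, and let $X$ be a uniformly random member of
that clique. By Lemma~\ref{lem:center}(ii), a given $u\in\Gamma(Y)$ lies
in $A(X)$ with probability $\approx1$ if $u\in A(U')$, and with
probability $\approx0$ otherwise. Thus $|A(U')|\leq2\,\mathbb E|A(X)|$,
and by induction $|A(U')|/L$ is moderate for every node $U'$. It follows
that
\[
\mathbb E|A(X)\cap A(U'')|/L\approx|A(U')\cap A(U'')|/L.
\]
So \eqref{base} extends to all nodes by repeated averaging in each
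variable. It also gives the last assertion of the lemma.

Let $j>0$. Then $Y$ is the center of a clique $\cK\subset\Omega_{j-1}$
with $|\cK|\geq M_j^2$. Put
$\cK_U=\{X\in\cK\mid d(X,U)=d(Y,U)+1\}$. For $X\in\cK_U$, the inequality
\eqref{tri} for $X$ shows that $C_j(X,U)$ consists of $Y$ and the
neighbors of $X$ in $A(U)$. In particular $w(X,A(U))$ is moderate. Define
\begin{align*}
\omega&=\frac1{\rho|\cK|}\sum_{X\in\cK}
\bigl(\omega(X)+(q-1)w(X,Y)\bigr),\\
\pi_U(Y')&=\frac1{\rho|\cK|}\sum_{X\in\cK_U}w(X,Y')\qquad(Y'\in A(U)).
\end{align*}
By Lemma~\ref{lem:center}(ii), the last sum has only moderately many
nonzero terms, which gives the first property. Now average \eqref{phi}
over $\cK'=\cK_U\cap\cK_{U'}\cap\cK_{U''}$. This omits moderately many
members of $\cK$, so the left side of \eqref{H} is
\[
\approx\omega+\frac{q-1}{\rho|\cK|}
\sum_{X\in\cK'}w(X,A(U')\cap A(U'')).
\]
Intersecting $A(U')\cap A(U'')$ with $A(U)$ does not increase the sum,
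and does not change it if $U''=U$. The summands are then moderate for
all $X\in\cK_U$, so we may replace $\cK'$ by $\cK_U$. This gives the
second property.

\emph{Step 2.} Since $A(Y)$ is empty, Step~1 gives
$\Phi(Y,Y,U)\approx\omega\ip YU$, and so $\omega\approx\omega(Y)$. For a
vertex $x\in\Omega$, formula \eqref{base} at $x$ gives
\[
\Phi(x,Y,U'')\lesssim\frac{\ip x{U''}}{\ip xY}\Phi(x,Y,Y)
\approx\omega\ip x{U''}.
\]
Taking a nonnegative combination of these inequalities, we obtain
\[
\Phi(Y,U',U'')\lesssim\omega\ip{U'}{U''}.
\]
Comparison with \eqref{H} proves \eqref{tri}, and also shows that
\begin{equation}\label{mu}
\pi_U(A(U')\cap A(U''))\approx0
\quad\text{if }d(U',U'')=d(U',Y)+d(Y,U'').
\end{equation}
Distinct neighbors of $Y$ are therefore at distance $2$, and
$C_i(Y,U)$ has moderate size by Lemma~\ref{lem:center}(iii).

\emph{Step 3.} Distinct members of $A(U)$ are at distance $2$ or $4$.
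Choose $I\subset A(U)$ of maximum size with all mutual distances $4$.
Its size is moderate by Lemma~\ref{lem:center}(iii). By \eqref{mu}, the
elements of $A(U)$ within distance $2$ of two members of $I$ have
negligible total measure. By maximality, those within distance $2$ of a
given member of $I$, and of no other, form a clique. Discard the cliques
of size less than $M_j$. Then $A(U)$ is, up to negligible measure, a
disjoint union of moderately many cliques $\cK_s$, whose centers are
represented by nodes $Z_s\in\Omega_{j+1}$.

By Lemma~\ref{lem:center}(ii), we have $Z_s\in C(Y,U)$. Moreover, with
moderately many exceptions, the members of $\cK_s$ lie in $A(U')$ if
$Z_s\in C(Y,U')$, and outside $A(U')$ otherwise. Hence
\begin{equation}\label{cl}
\pi_U(A(U'))\approx\sum_{s:\,Z_s\in C(Y,U')}\pi_U(\cK_s).
\end{equation}
By Step~1, the left side is symmetric in $U,U'$ up to $\approx$. Let
$Z\in C(Y,U)$. Since $C(Y,Z)=\{Z\}$, applying \eqref{cl} to the pairs
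$(U,Z)$, $(Z,U)$ and $(Z,Z)$ gives
\[
\sum_{s:\,Z_s=Z}\pi_U(\cK_s)\approx\pi_Z(A(U))\approx\pi_Z(A(Z))
\approx w(Y,Z).
\]
Substituting this into \eqref{cl} and using Step~1 proves \eqref{phi}.
\end{proof}

Comparing \eqref{phi} for $\Phi(X,U,U)$ and for $\Phi(U,U,X)$, we find
that for all sufficiently big finite $i$,
\begin{equation}\label{star}
\omega(X)+(q-1)w(X,C_i(X,U))\approx\rho^{d(X,U)}\omega(U).
\end{equation}
If $X\neq U$ and $\omega(U)\geq\omega(X)$, this forces
$C(X,U)\neq\emptyset$. Together with \eqref{tri}, it follows that the
neighbor relation makes $\Omega$ a connected bipartite graph with path
distance $d$. For neighbors $X,Y$, formula \eqref{star} gives
\begin{equation}\label{edge}
\begin{split}
(q-1)w(X,Y)&\approx\rho\,\omega(Y)-\omega(X),\\
w(X,Y)+\rho\,w(Y,X)&\approx\omega(X).
\end{split}
\end{equation}

\section{Quads}

A \emph{quad} consists of two nodes at distance $2$, called its
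\emph{poles}, and an internal set of $q+1$ common neighbors of them.

\begin{lem}\label{lem:quad}
\textup{(i)} For every quad $Q$ and node $U$, there is $G\in Q$, called
the gate of $U$, such that $d(U,G')=d(U,G)+d(G,G')$ for all $G'\in Q$.
In particular, a node with two neighbors in $Q$ belongs to $Q$.

\textup{(ii)} Let $d(X,Z)=2$. If $\omega(X)\not\approx\omega(Z)$, then
$X,Z$ are the poles of a quad. Moreover, $\omega(X)\approx\omega(Z)$ if
and only if $w(X,C_i(X,Z))\approx\omega(X)$, with $i$ as in \eqref{star}.
\end{lem}
\begin{proof}
(i) Let $X,Z$ be the poles and $Y_0,\dots,Y_q$ the other nodes of $Q$.
Then
\[
\Bigl\|X+Z-\rho^{-1}\sum_sY_s\Bigr\|^2
\approx2+\frac2q-\frac{4(q+1)}q+\frac{2(q+1)}q=0.
\]
If $d(U,X)\neq d(U,Z)$, the nearer pole is the gate. Otherwise, let $l$
of the $Y_s$ be nearer to $U$ than $X$ is. Taking the inner product with
$U$ gives $2\approx l+(q+1-l)/q$. So $l=1$, and this $Y_s$ is the gate.

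(ii) The second assertion is \eqref{star}. Let $c=|C_i(X,Z)|$.
Subtracting \eqref{star} for $(Z,X)$ from \eqref{star} for $(X,Z)$ and
using \eqref{edge}, we get $(c-q-1)(\omega(Z)-\omega(X))\approx0$.
\end{proof}

In particular, two non-poles of a quad have exactly two common
neighbors, and so have the same value of $\omega$ up to $\approx$.

\begin{lem}\label{lem:gamma}
There is a number $\gamma>0$, not negligible, such that
\[
w(X,Y)(\omega(X)-w(X,Y))\approx\gamma
\]
for all neighbors $X,Y$.
\end{lem}
\begin{proof}
By \eqref{edge}, the product is $\approx\rho\,w(X,Y)w(Y,X)$, which is
symmetric in $X,Y$. Let $Y,Y'$ be neighbors of $X$ with
$w(X,Y)\not\approx w(X,Y')$. Then $\omega(Y)\not\approx\omega(Y')$, so
$Y,Y'$ are the poles of a quad. Applying Lemma~\ref{lem:quad}(ii) to $X$
and another non-pole gives $w(X,Y)+w(X,Y')\approx\omega(X)$. Thus the
product is the same for all edges at $X$, and by connectivity for all
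edges.

Applying Lemma~\ref{lem:quad}(ii) to $o$ and a vertex in $\Gamma(o)$, we
find $Y$ such that $w(o,Y)$ is not negligible. The set $N(Y)$ is a
clique of $\Gamma$, so $|N(Y)|\leq1-k/\theta_e=1+q[n-e]$ by the Delsarte
bound \cite[Proposition~4.4.6]{BCN}. Hence $1-w(o,Y)\gtrsim q[e]/L$,
which is not negligible since $n\leq 2e+3$.
\end{proof}

Thus $w(X,Y)$ is never negligible for neighbors $X,Y$. By \eqref{phi},
all neighbors of a node in $\Omega_j$ lie in $\Omega_{j+1}$. So the
balls of $\Omega$ are internal, and we may drop the index $i$ from $C_i$.
For $d(X,Z)=2$, put $c(X,Z)=|C(X,Z)|$. Lemmas~\ref{lem:quad} and
\ref{lem:gamma} give $2\leq c(X,Z)\leq q+1$.

\begin{lem}\label{lem:all}
Any two nodes at distance $2$ lie in a quad.
\end{lem}
\begin{proof}
Call a pair $X,Z$ at distance $2$ \emph{exotic} if it lies in no quad,
and suppose that such a pair exists. It satisfies $c(X,Z)\leq q$ and
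$\omega(X)\approx\omega(Z)$. Any two common neighbors $Y,Y'$ form an
exotic pair, by Lemma~\ref{lem:quad}(i). Hence
$w(X,Y)\approx w(X,Y')$, and
\[
c(X,Z)\approx\frac{\omega(X)}{w(X,Y)}
\approx1+\rho\,\frac{w(Y,X)}{w(X,Y)}.
\]
Using the same formula for $Y,Y'$, we obtain
\begin{equation}\label{st}
(c(X,Z)-1)(c(Y,Y')-1)=q.
\end{equation}
In particular $c(X,Z)\geq3$.

\emph{Step 1. All pairs are exotic.} Suppose that $Y_1,Y_2,Y_3$ are
distinct neighbors of a node $X$, that $Y_1,Y_2$ is exotic, and that
$Y_1,Y_3$ lie in a quad $Q$. For $s=2,3$, let $Z_s\neq X$ be a common
neighbor of $Y_1,Y_s$. Exchanging the roles of $(X,Y_1,Y_2,Y_3)$ and
$(Y_1,X,Z_2,Z_3)$ if necessary, we may assume that the poles of $Q$ are
$X,Z_3$. Put $t=c(X,Z_2)$ and $u=w(X,Y_1)$, so that
$\omega(X)\approx tu$. The sets $C(X,Z_2)$ and $C(X,Z_3)$ meet only in
$Y_1$, and $w(X,\cdot)\approx u$ on both.

Since $t\neq q+1$, we have
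$\omega(Z_3)\not\approx\omega(X)\approx\omega(Z_2)$. So $Z_2,Z_3$ are
the poles of a quad, which does not contain $X$. Let $U\neq Y_1$ be one
of its non-poles. Then $d(X,U)=3$ and $\omega(U)\approx\omega(Y_1)$. By
\eqref{star} and \eqref{edge}, $w(X,C(X,U))\approx(t+q)u$. Therefore
\[
C(X,U)=C(X,Z_2)\cup C(X,Z_3).
\]
For $Y\in C(X,Z_3)\setminus\{Y_1\}$, let $Z_Y\neq Z_3$ be a common
neighbor of $Y$ and $U$. As $Z_Y\notin Q$, we have
\[
C(X,Z_Y)\subset\{Y\}\cup\bigl(C(X,Z_2)\setminus\{Y_1\}\bigr).
\]
The right side has $t\leq q$ elements, so Lemma~\ref{lem:quad}(ii)
forces equality. Thus $Z_2$ and the $q$ nodes $Z_Y$ are distinct common
neighbors of $Y_2$ and $U$, and so they are the non-poles of a quad.
But $Z_2$ and $Z_Y$ have at least $t\geq3$ common neighbors, a
contradiction.

Consequently, if one pair of neighbors of $X$ is exotic, then all are.
Each neighbor of $X$ then has an exotic pair of neighbors too, and the
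claim follows by connectivity.

\emph{Step 2.} Now $\omega$ is constant up to $\approx$ on each half of
the bipartite graph $\Omega$. So $c$ takes constant values $t,t'$ on the
two halves. If $d(X,U)=3$ with $X$ in the first half, then \eqref{star}
gives $|C(X,U)|=t+q$ and $|C(U,X)|=t'+q$. Counting the edges between
these sets, we find $(t+q)t'=(t'+q)t$. Hence $t=t'=\rho+1$ by
\eqref{st}, and $\rho$ is an integer. It follows that $\omega\approx1$
on all nodes, $w\approx1/t$ on all edges, and
\[
|C(X,U)|=\frac{\rho^{d(X,U)}-1}{\rho-1}\qquad(X,U\in\Omega).
\]

\emph{Step 3.} Fix vertices $x,z\in\Omega$ with $\partial(x,z)=2$, and
let $x$ have $\nu$ neighbors in $\Omega$. There are $tk$ pairs $(Y,y)$
such that $y\neq x$ and $x,y\in N(Y)$. Since $|N(Y)|/L\approx1/t$ and
$[n-e]\geq q[e]$, we get
\[
\nu/L\approx t^2k/L^2\leq t^2/(q+1)^2.
\]
Exactly $ta_2$ of the pairs have $\partial(y,z)=2$. We have
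$ta_2/L\approx t(q+1)$, and the $t(q+1)$ nodes $Y\in C(x,z)$ contribute
$\lesssim q+1$ to this ratio. So some neighbor $Y$ of $x$ has
$d(Y,z)=5$, and the number $m$ of vertices in $C(Y,z)$ satisfies
\[
\rho(q+1)^3/t^2\lesssim m-1\leq|C(Y,z)|-1=\rho t(q+1).
\]
Thus $(\rho^2+1)^2\leq(\rho+1)^3$, which forces $\rho=2$, $q=4$ and
$m\geq29$.

Let $m'$ be the number of vertices $u\in\Gamma(z)$ with $d(u,Y)=3$.
Choose $x'\in N(Y)\setminus C(Y,z)$, so that $\partial(x',z)=3$. Take
the inner product of $32Y$ with the vector \eqref{bal} for $x',z$. Since
$c_3=441$, this gives
\[
16m+4(441-m)-4m'-(441-m')=84(16-1),
\]
that is, $m'=4m+21$. Each of these $m'$ vertices $u$ is at distance $2$
from the $7$ nodes of $C(Y,u)\subset C(Y,z)$. Conversely, each of the
$31$ nodes of $C(Y,z)$ is at distance $2$ from at most $15\cdot7/3=35$
such vertices, and from at most $c_2=25$ if it is itself a vertex. Hence
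$7(4m+21)\leq25m+35(31-m)$. This gives $m\leq24$, a contradiction.
\end{proof}

\section{The lattice}

\begin{lem}\label{lem:lattice}
The graph $\Omega$ is the covering graph of a modular lattice with a
height function $h:\Omega\to\mathbb Z$. Every interval is the subspace
lattice of a projective space with $q+1$ points on each line.
\end{lem}
\begin{proof}
Taking the gate of $U$ in the quad containing $Y,Y'$ shows:
\begin{itemize}
\item[$(*)$] distinct $Y,Y'\in C(X,U)$ have exactly one common neighbor
at distance $d(X,U)-2$ from $U$.
\end{itemize}
Call two neighbors of $X$ \emph{alike} if they are equal, or if $X$ is a
pole of the quad containing them. We claim that this is an equivalence
relation with at most two classes.

Let $Y_1,Y_2,Y_3$ be distinct neighbors of $X$. If they lie in a quad,
they are pairwise alike. Otherwise, let $Z_s\neq X$ be a common neighbor
of $Y_1,Y_s$ for $s=2,3$. No quad contains $X,Z_2,Z_3$, so a common
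neighbor $U\neq Y_1$ of $Z_2,Z_3$ has $d(X,U)=3$. Regard $C(X,U)$ as a
set of points and $C(U,X)$ as a set of lines. By $(*)$, two points lie
on a unique line and two lines meet in a unique point. The points
$Y_1,Y_2,Y_3$ are not collinear, and two points are alike exactly when
their line has a third point.

If the lines $Y_1Y_2$ and $Y_1Y_3$ have third points, the line joining
these meets $Y_2Y_3$ in a third point. This proves transitivity. If
$Y_1$ is alike to neither $Y_2$ nor $Y_3$, then $X$ is alike to both
$Z_2$ and $Z_3$ as a neighbor of $Y_1$. By transitivity,
$c(Y_1,U)=q+1$. These $q+1$ lines through $Y_1$ meet $Y_2Y_3$ in distinct
points, so $Y_2,Y_3$ are alike. The claim follows.

At each node, the two classes (one possibly empty) can be labeled
``upper'' and ``lower'' in two ways. Transport labelings along edges by
requiring that $Y$ is upper for $X$ exactly when $X$ is lower for $Y$.
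Transport around a $4$-cycle returns the original labeling, and the
cycle has two upward and two downward steps. Every closed walk can be
contracted by removing backtracks and moving across $4$-cycles: apply
$(*)$ repeatedly at a node of the walk farthest from $o$. So we obtain a
consistent labeling, and a function $h$ increasing by $1$ on each upward
edge. Write $X\leq Y$ if there is an upward path from $X$ to $Y$, that
is, if $d(X,Y)=h(Y)-h(X)$.

If distinct nodes $Y,Y'$ cover $X$, the other pole $Z$ of their quad
covers both. It is the gate of any common upper bound, so $Z=Y\vee Y'$.
By induction along chains, any two nodes with a common lower bound have
a join. The dual statements also hold. By induction along a path, any
two nodes have common upper and lower bounds. Thus $\Omega$ is a lattice
which is upper and lower semimodular, hence modular. Its intervals of
length $2$ are the quads. So every interval is complemented \cite{Bj},
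and is a projective geometry as stated \cite[Chapter~IV]{Bi}.
\end{proof}

As in any modular lattice, $d(X,Y)=h(X\vee Y)-h(X\wedge Y)$, and the
shortest paths from $X$ to $Y$ lie in $[X\wedge Y,X\vee Y]$. Consider the
graph on the nodes of one height, with adjacency $d=2$. It is connected,
and it has the following two properties.
\begin{itemize}
\item[(G1)] The common neighbors of two vertices at distance $2$ form a
$(q+1)\times(q+1)$ grid.
\item[(G2)] The common neighbors of three pairwise nonadjacent vertices
are pairwise nonadjacent.
\end{itemize}
By the theorem of Numata, Cohen and Cooperstein
\cite[Theorem~9.3.8]{BCN}, a finite connected noncomplete graph
satisfying (G1) and (G2) with $q\geq2$ is a Grassmann graph over
$\GF(q)$. We use this for internal graphs, by transfer.

\begin{lem}\label{lem:height}
Suppose that $\Gamma$ is not a Grassmann graph. For every choice of $o$,
we can shift $h$ so that the vertices in $\Omega$ have height $\pm1$, and
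a neighbor $Y$ of a vertex has height $0$ if and only if $|N(Y)|<L/2$.
For some choice of $o$, both heights $\pm1$ contain vertices.
\end{lem}
\begin{proof}
Nodes of equal height at distance $2$ are non-poles of a quad. So
$\omega(X)\approx\omega_{h(X)}$ for some sequence $(\omega_s)$. Applying
\eqref{star} and \eqref{edge} to the poles of a quad gives
\[
\omega_{s-1}+\omega_{s+1}\approx(\rho+\rho^{-1})\omega_s.
\]
The sequence is therefore strictly convex, and $\omega_s\approx1$ for at
most two values of $s$. As $\Gamma$ is connected, the vertices in
$\Omega$ have a single height, or two heights differing by $2$. In the
first case, $c_2=(q+1)^2$ shows that the grid of two vertices at distance
$2$ in $\Gamma$ consists of vertices. If this case held for every $o$,
then $\Gamma$ would satisfy (G1) and (G2), contrary to the hypothesis.

So two heights $s\pm1$ occur for some $o$. In that case
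$\omega_s\approx2\rho/(q+1)$, and $w(x,Y)\approx1/(q+1)$ for every
vertex $x$ and neighbor $Y$ of height $s$. Thus
$\gamma\approx q/(q+1)^2$. The same value of $\gamma$ occurs for every
$o$. Indeed, choose internally a neighbor $Y_x\in\Omega_1$ of each
$x\in\Omega_0$. The internal function $w(x,Y_x)(1-w(x,Y_x))$ changes
negligibly along each edge of $\Gamma$, and the diameter $e$ is moderate.

Hence $w(x,Y)\approx1/(q+1)$ or $q/(q+1)$ for every vertex $x$ and
neighbor $Y$. By the recurrence and \eqref{edge}, the values for an
upper and a lower neighbor have sum $\approx1$. Assign height $0$ to the
neighbors with the smaller value.
\end{proof}

For the rest of this section, assume that $\Gamma$ is not a Grassmann
graph and normalize $h$ as above. The letters $B,S,W,T$ denote nodes of
heights $-1,0,1,2$, respectively. Each statement has a dual, obtained by
reversing the order. Since $\Omega$ contains vertices at every even
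finite distance, $h$ is unbounded in both directions. So the nodes above
a given node form a projective space of infinite dimension, and so do
the nodes below it.

Call $B$ \emph{rich} if it is the meet of two vertices of height $1$.
Dually, $W$ is \emph{rich} if it is the join of two vertices of height
$-1$. Call $S$ \emph{special} if it is covered by a nonvertex.

In the space above $B$, the nodes of heights $0,1,2$ are the points,
lines and planes. Suppose that two skew lines are vertices. Their common
neighbors in $\Gamma$ are among $B$ and their $(q+1)^2$ transversals.
Since $c_2=(q+1)^2$, we have:
\begin{itemize}
\item[(T1)] Exactly one transversal is a nonvertex if $B$ is a vertex,
and none is a nonvertex otherwise.
\end{itemize}

Fix a vertex $W$. For $S<W<T$, let $P(S,T)$ be the set of the $q$ nodes
other than $W$ strictly between $S$ and $T$. Call $S<W$ \emph{active}
if it is covered by a vertex other than $W$. Let $S\neq S'$ and
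$T\neq T'$. Members of $P(S,T')$ and $P(S',T)$ are skew lines above
$S\wedge S'$, and $P(S,T)\cup P(S',T')$ consists of transversals to them.

If $S$ is active, then $P(S,T)$ contains a vertex for every $T>W$. To
see this, suppose that $P(S,T')$ contains a vertex and $T\neq T'$. Since
$|N(T)|$ is large, so does $P(S',T)$ for some $S'\neq S$. Now use (T1)
and $q\geq2$. Another application of (T1) gives:
\begin{itemize}
\item[(T2)] If $S\neq S'$ are active, then $S\wedge S'$ is rich. For
$T\neq T'$, the set $P(S,T)\cup P(S',T')$ contains at most one
nonvertex, and none if $S\wedge S'$ is a nonvertex.
\end{itemize}

\begin{lem}\label{lem:rich}
Let $B$ be rich. If $B$ is not a vertex, then all lines above $B$ are
vertices. If $B$ is a vertex, then the special points above $B$ form a
hyperplane, and a line is a vertex exactly when it is not contained in
this hyperplane.
\end{lem}
\begin{proof}
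Call a line \emph{real} if it is a vertex. If a real line is skew to
another real line, then all its points are active for it, by (T1). Since
$B$ is rich, such a line $W$ exists. Any other real line is either skew
to $W$, or lies in some $P(S,T)$ and is skew to a real line in
$P(S',T')$. So all points of every real line are active for it.

If $B$ is not a vertex, then (T2) shows that every line meeting a real
line is real. Hence all lines are real.

Suppose that $B$ is a vertex. Let $W$ be a real line and $T_0$ a plane
on $W$. Choose distinct planes $T,T'$ on $W$ with $T_0\not\leq T\vee T'$,
and distinct points $S,S'$ of $W$. Real lines in $P(S,T')$ and $P(S',T)$
have $q^2$ transversals skew to $W$. One of these, say $W'$, is real. By
(T1), the lines $W,W'$ have a nonreal transversal, and it does not lie in
$T_0$. So the nonreal lines meeting $W$ are not all in one plane on $W$.
By (T2), any two of them share a point of $W$ or a plane on $W$. Hence
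they all pass through one point of $W$.

Thus a real line has exactly one special point. All points of a nonreal
line are special, and the assertion follows.
\end{proof}

\begin{lem}\label{lem:two}
Let $W$ be a vertex. Either every $B<W$ is rich, or $W$ is rich and the
rich nodes $B<W$ are exactly those which are not vertices. Moreover,
every node of height $0$ is a neighbor of a vertex.
\end{lem}
\begin{proof}
We work in the space below $W$, with points $S$ and lines $B$, and again
call a line real if it is a vertex. By (T2) and Lemma~\ref{lem:rich},
the active points form a subspace $\Pi$, whose lines are exactly the
rich nodes $B<W$. Since $|N(T)|$ is large for $T>W$, the subspace $\Pi$
is not contained in a line.

Suppose that $\Pi$ is not the whole space. There are at least two points
$S$ outside $\Pi$. Each lies on a large number of real lines, because
$|N(S)|$ is large. So two real lines are skew, and $W$ is rich. By the
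dual of Lemma~\ref{lem:rich}, the nonreal lines are the lines of a
hyperplane $\Sigma$. We must show that $\Pi=\Sigma$.

By Lemma~\ref{lem:rich}, a line of $\Pi$ has one special point if it is
real, and none otherwise. So $\Pi$ has at most one special point, and
its real lines are concurrent. If $\Pi\not\subset\Sigma$, then all lines
but one in some plane of $\Pi$ are real, which is impossible. Hence
$\Pi\subset\Sigma$.

If $\Pi\neq\Sigma$, then some real line $B$ misses $\Pi$. Take $T>W$ and
a vertex $W'\neq W$ covered by $T$. Since $W\wedge W'\in\Pi$, we have
$B\vee W'=T$ and $\partial(B,W')=2$. Consider the common neighbors of
$B,W'$ in $\Gamma$. The only one of height $1$ is $W$, since another
would meet $W$ in an active point of $B$. Those of height $-1$ lie
between $B\wedge W'$ and $W'$, so there are at most $q^2+q+1$ of them.
This contradicts $c_2=(q+1)^2$, and proves the first assertion.

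In either case, every $B<W$ is rich or a vertex. By
Lemma~\ref{lem:rich}, every node covering $B$ is then a neighbor of a
vertex. Together with its dual, this shows that if $N(S)\neq\emptyset$
and $d(S,S')=2$, then $N(S')\neq\emptyset$. The last assertion follows
by connectivity.
\end{proof}

\section{The isomorphism}

We can now identify the graph.

\begin{theorem}\label{thm:main}
There is an absolute constant $e_0$ with the following property. Let $q$
be a prime power, $e\geq e_0$ and $n\geq2e$. If a distance-regular graph
has the intersection array of $J_q(n,e)$, then either it is isomorphic
to $J_q(n,e)$, or $n=2e+1$ and it is isomorphic to $\tilde J_q(2e+1,e)$.
\end{theorem}
\begin{proof}
Suppose that there is a sequence of counterexamples with $e\to\infty$.
By the results of \cite{M,GK} quoted in the introduction, we may assume
$1\leq n-2e\leq3$. Let $\Gamma$ be their ultraproduct, as in
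Section~\ref{sec:2}. It is neither a Grassmann graph nor a twisted
Grassmann graph.

Let $\Delta$ be the internal graph on
\[
\{S\in\Omega_1\mid 0<|N(S)|<L/2\},
\]
with adjacency $d=2$. By Lemmas~\ref{lem:height} and \ref{lem:two}, for
every $o$ the set $\Delta\cap\Omega$ consists of all nodes of height
$0$. So $\Delta$ is noncomplete and satisfies (G1) and (G2). It is
covered by the cliques
\[
\Delta_x=\{S\in\Delta\mid x\in N(S)\}\qquad(x\in\Omega_0),
\]
and distinct vertices $x,y$ are adjacent in $\Gamma$ exactly when
$\Delta_x\cap\Delta_y\neq\emptyset$. Thus $\Delta$ is internally
connected. By the theorem of Numata, Cohen and Cooperstein, we may
identify $\Delta$ with the Grassmann graph on $\qbinom Vr$, for some
vector space $V$ over $\GF(q)$ and some $r$ with $2\leq r\leq\dim V-2$.

The maximal cliques of $\Delta$ correspond to the subspaces of dimension
$r\pm1$. Those contained in $\Omega$ also correspond to the nodes of
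height $\pm1$. In both descriptions, two distinct maximal cliques
through a common element are of the same kind exactly when they have no
other common element. So, possibly after reversing its order, the part of
$\Omega$ of heights $-1,0,1$ is identified with the subspaces of
dimensions $r-1,r,r+1$ at finite distance from $o$. In particular,
$x\mapsto\Delta_x$ identifies the vertex set of $\Gamma$ with
$\cA\cup\cB$ for some internal sets
\[
\cA\subset\qbinom V{r+1},\qquad\cB\subset\qbinom V{r-1},
\]
with the adjacency rule of the introduction. Since $o$ is arbitrary,
Lemmas~\ref{lem:rich} and \ref{lem:two} and their duals apply throughout
$V$.

By Lemma~\ref{lem:height}, there are $B\in\cB$ and $W\in\cA$ with
$B\subset W$. One of them is rich by Lemma~\ref{lem:two}. Replacing $V$
by its dual if necessary, we may assume that $B$ is rich. By
Lemma~\ref{lem:rich}, each rich $B'\in\cB$ lies in a hyperplane $H(B')$
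of $V$, such that an $(r+1)$-space containing $B'$ belongs to $\cA$
exactly when it is not contained in $H(B')$. Put $H=H(B)$.

Let $B'\in\qbinom H{r-1}$ be such that $S=B+B'$ has dimension $r$.
Choose an $(r+1)$-space $W'\supset S$ not contained in $H$. Then
$W'\in\cA$, and $W'$ contains the rich vertex $B$. So $B'$ is rich by
Lemma~\ref{lem:two}. Since $S$ is special, $B'\in\cB$ by
Lemma~\ref{lem:rich}. The hyperplanes $H(B')$ and $H$ contain the same
$(r+1)$-spaces through $S$, so they coincide. By connectivity of the
Grassmann graph on $\qbinom H{r-1}$, every $B'\in\qbinom H{r-1}$ is a
rich vertex with $H(B')=H$. Every $(r+1)$-space contains such a $B'$, so
\[
\cA=\Bigl\{W\in\qbinom V{r+1}\Bigm| W\not\subset H\Bigr\}.
\]
An $(r-1)$-space not contained in $H$ is therefore rich and lies in no
special $r$-space, so it is not a vertex. Hence $\cB=\qbinom H{r-1}$.

Write $\dim V=r+m+1$. The valencies of the vertices in $\cB$ and in
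$\cA$ are, respectively,
\[
(q[r-1]+q^m)[m+1]\quad\text{and}\quad(q[r+1]-1)[m]+[r].
\]
Their difference is $q(q-1)[m]([m]-[r])$, so $m=r$. Thus $\Gamma$ is
$\tilde J_q(2r+1,r)$, and its intersection array gives $r=e$ and
$n=2e+1$. This is a contradiction.
\end{proof}

\begin{cor}
Let $e\geq e_0$ and $n\geq2e$. Let $\Gamma'$ be a distance-regular graph
cospectral with $J_q(n,e)$ and not isomorphic to it. Then $n=2e+1$, and
$\Gamma'$ is isomorphic to the graph obtained from $J_q(2e+1,e)$ by the
single Godsil--McKay switching of \cite{Mu}.
\end{cor}
\begin{proof}
The spectrum of a distance-regular graph determines its intersection
array. So $\Gamma'\cong\tilde J_q(2e+1,e)$ by Theorem~\ref{thm:main},
and the result follows from \cite{Mu}.
\end{proof}

The corollary applies in particular to a distance-regular graph reached
from $J_q(n,e)$ by any sequence of switchings, even if the intermediate
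graphs are not distance-regular. Some lower bound on $e$ is necessary,
because $J_q(n,2)$ shares its parameters with the block graph of every
$2$-$([n],q+1,1)$ design. The best possible form of
Theorem~\ref{thm:main} would have $e_0=3$. We have not proved this. Our
argument needs the cliques to be much larger than certain fixed powers
of $q$, which fails in small diameter.

\end{document}
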